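\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ex}[lema]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Infinite chains and lifespans\\ in the tree of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the number of numerical semigroups of genus $g$ lying
on infinite chains of the semigroup tree is asymptotic to a constant times
$\rho^g$, where $\rho^4=\rho+1$. We also determine, uniformly in $k$, the
exponential growth rate of the number of semigroups of genus $g$ having a
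descendant of genus $g+k$. This rate changes form exactly twice, at
$k/g=0.417\ldots$ and at $k/g=0.874\ldots$ Beyond the second value, almost
every semigroup which has descendants for $k$ generations has descendants
forever.
\end{abstract}

\section*{Introduction}

A \emph{numerical semigroup} is an additive submonoid $\Lambda$ of
$\N_0=\{0,1,2,\dots\}$ which misses only finitely many positive integers,
called its \emph{gaps}. Their number is the \emph{genus} $g=g(\Lambda)$ and the
largest of them is the \emph{Frobenius number} $F=F(\Lambda)$, with the
convention $F(\N_0)=-1$. The least positive element $m$ of $\Lambda$ is its
\emph{multiplicity}. Since $x$ and $F-x$ cannot both lie in $\Lambda$, one has
$$g\,\leq\, F\,<\,2g \qquad\text{whenever } g\geq 1.$$
Declaring $\Lambda\cup\{F\}$ to be the parent of $\Lambda$ turns the set of all
numerical semigroups into the \emph{semigroup tree}, whose $g$-th level consists
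of the semigroups of genus $g$. Write $n_g$ for the size of that level, $n_g(k)$
for the number of its nodes having a descendant of genus $g+k$, and
$n_g(\infty)$ for the number of its nodes lying on an infinite chain. Thus,
$$n_g=n_g(0)\,\geq\, n_g(1)\,\geq\, n_g(2)\,\geq\,\cdots\,\geq\, n_g(\infty).$$

The left end of this sequence is well understood. Confirming a conjecture of
Bras-Amor\'os \cite{Br}, Zhai \cite{Zhai} proved that $n_g$ is asymptotic to a
constant times $\varphi^g$, where $\varphi$ is the golden ratio, and the error
term was studied by Zhu \cite{Zhu}. O'Dorney \cite{ODorney} found the limiting
distribution of the number of children, which gives $n_g(1)/n_g\to 1/\varphi$.
Much less is known at the other end. Bras-Amor\'os and Bulygin \cite{BrBu}
characterized the nodes on infinite chains in 2009, and the question of how many
they are goes back to that work. The best answer that we know of is the theorem
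of Bras-Amor\'os and Rosas-Ribeiro \cite{BrRo} that $n_g(\infty)=o(n_g)$.

Here we settle this question and describe the sequence between its two ends.
Three algebraic numbers are involved:
$$\begin{array}{lll}
\varphi=1.6180\ldots, & \quad\psi=1.4252\ldots, & \quad\rho=1.220744\ldots,\\[3pt]
\varphi^2=1+\varphi, & \quad\psi^5=(1+\psi)^2, & \quad\rho^4=1+\rho.
\end{array}$$
Section \ref{lifespan} translates the problem into one about sets of integers.
In Section \ref{chains} we prove that
$$n_g(\infty)\,=\,C\rho^g+O(1.219^g),$$
with a constant $C>0$ given by an explicit series. Section \ref{containers}
contains a result in additive combinatorics, which is used in Section
\ref{profile} to show that
$$n_g(k)\,=\,\max\big\{\varphi^{\,g-k},\ \psi^{\,g-k/2},\ \rho^{\,g}\big\}\;e^{o(g)}$$
uniformly in $k\geq 0$. When $k/g$ stays above a constant larger than
$0.874\ldots$, we sharpen this to $n_g(k)\sim C\rho^g$. Below that value we do
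not determine the subexponential factor.

\section{Lifespan of a numerical semigroup}\label{lifespan}

All intervals are intervals of integers. We write $\gen A$ for the submonoid of
$\N_0$ generated by a set $A$, and $x_+$ for $\max(x,0)$. From now on, $g\geq1$.

\begin{defi}
The \emph{lifespan} of $\Lambda$ is the supremum of the integers $k\geq 0$ such
that $\Lambda$ has a descendant of genus $g(\Lambda)+k$, a node being counted
among its own descendants.
\end{defi}

Every node has finitely many children, so the lifespan is infinite exactly for
the nodes on infinite chains.

\begin{defi}
A set $A\subseteq[1,F]$ is \emph{closed in} $[1,F]$ if $\gen A\cap[1,F]=A$. The
\emph{excess} of any set $A\subseteq[1,F]$ is
$$\lambda_F(A):=\#\{x>F \mid x\notin\gen A\}\,\in\,\N_0\cup\{\infty\}.$$
The \emph{left set} of a semigroup $\Lambda$ with Frobenius number $F$ is
$A(\Lambda):=\Lambda\cap[1,F]$.
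\end{defi}

The left set is closed in $[1,F]$, it has $F-g$ elements, and together with $F$
it determines $\Lambda$. The last assertion in the next result is the criterion
of \cite{BrBu}.

\begin{lema}\label{excess}
The lifespan of $\Lambda$ is $\lambda_F(A(\Lambda))$. In particular, it is
infinite if and only if $A(\Lambda)\subseteq d\Z$ for some $d\geq2$.
\end{lema}

\begin{proof}
Put $A=A(\Lambda)$. The descendants of $\Lambda$ are the semigroups which agree
with $\Lambda$ on $[0,F]$. They all contain $\gen A$, so their genus is at most
$g+\lambda_F(A)$. Conversely, if $x$ is the $k$-th integer above $F$ which is not
in $\gen A$, then $\gen A\cup(x,\infty)$ is a descendant of genus $g+k$.
\end{proof}

\begin{ex}
For $\Lambda=\{0,4,5,7,8,\dots\}$ one has $F=6$ and $A(\Lambda)=\{4,5\}$. The
only gaps of $\gen{4,5}$ above $6$ are $7$ and $11$, so the lifespan is $2$.
\end{ex}

A long but finite lifespan can be obtained by confining the left set to a short
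interval.

\begin{lema}\label{lower}
There is a constant $c>0$ such that, for all large $g$ and $0\leq k<g$,
$$n_g(k)\,\geq\, c\,\max\big\{\varphi^{\,g-k},\ \psi^{\,g-k/2}\big\}.$$
\end{lema}

\begin{proof}
Let $w\geq0$ and $F>2w$. Any $A\subseteq[F-w,F-1]$ is the left set of a semigroup
with Frobenius number $F$ and genus $F-|A|$. If $w=0$, its excess is infinite.
Otherwise $\gen A$ avoids the disjoint intervals $(F,2F-2w)$ and
$(2F-2,3F-3w)$, so that
$$\lambda_F(A)\geq F-2w-1 \qquad\text{and}\qquad \lambda_F(A)\geq 2F-5w.$$
Hence the lifespan is at least $k$ if $F=2w+k+1$, and also if $w=2j$ and
$F=5j+\lceil k/2\rceil+1$. Summing over $w$ and $j$, the generating functions of
these two families by genus are
$$\frac{x^{k+1}}{1-x(1+x)} \qquad\text{and}\qquad
\frac{x^{\lceil k/2\rceil+1}}{1-x^3(1+x)^2}.$$
Each denominator has a unique zero of least modulus, which is simple, namely
$1/\varphi$ and $1/\psi$ respectively. The bound follows.
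\end{proof}

Our upper bounds are obtained by means of weights. For $z\geq1$, the
\emph{$z$-weight} of a family of finite sets is the sum of $z^{|A|}$ over its
members. We shall use repeatedly that
\begin{equation}\label{markov}
\text{a family of $z$-weight $W$ has at most $z^{\,g-F}\,W$ members of size $F-g$.}
\end{equation}

\section{Semigroups on infinite chains}\label{chains}

The main contribution to $n_g(\infty)$ comes from $d=2$ in Lemma \ref{excess}.
It can be described exactly.

\begin{lema}\label{half}
The semigroups of genus $g$ whose left set is contained in $2\Z$ are in bijection
with the numerical semigroups $\Gamma$ satisfying $F(\Gamma)+g(\Gamma)\leq g$.
\end{lema}

\begin{proof}
Given such a semigroup $\Lambda$, put $\Gamma=\{x\in\N_0\mid 2x\in\Lambda\}$, so
that $\Lambda=2\Gamma\cup(F,\infty)$. For a fixed $\Gamma\neq\N_0$, the possible
values of $F$ are $2F(\Gamma)$ and the odd integers above it. In increasing
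order, they give semigroups of genus
$$F(\Gamma)+g(\Gamma),\quad F(\Gamma)+g(\Gamma)+1,\quad F(\Gamma)+g(\Gamma)+2,\quad\dots$$
For $\Gamma=\N_0$, the values $F=1,3,5,\dots$ give genus $1,2,3,\dots$
\end{proof}

\begin{ex}
There are six such semigroups of genus $7$. They correspond to $\N_0$ and to
$$\{0,2,\to\},\quad\{0,3,\to\},\quad\{0,2,4,\to\},\quad\{0,4,\to\},\quad\{0,3,5,\to\},$$
for which $F(\Gamma)+g(\Gamma)=2,4,5,6,7$. The arrow stands for all larger
integers.
\end{ex}

Since $F(\Gamma)+g(\Gamma)=2F(\Gamma)-|A(\Gamma)|$, we have to count semigroups by
Frobenius number, with a weight on the size of the left set. The unweighted count
is due to Backelin \cite{Backelin}, and it was refined in \cite{Singhal,Li}. We
follow Backelin in exploiting the two smallest positive elements, and our
description of the case $2m<F<3m$ is essentially that of Zhao \cite{Zhao}.

Let $\Gamma\neq\N_0$ have multiplicity $m$ and Frobenius number $F=qm+r$, with
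$0<r<m$. For $0\leq i<m$, the \emph{$i$-th class} is the set of integers in
$[1,F-1]$ congruent to $i$ modulo $m$. Its length is $q+1$ if $0<i<r$, and $q$
otherwise. Assume $q\geq2$. The $0$-th class is contained in $\Gamma$ and the
$r$-th class is disjoint from it. Any other class, of length $u$ say, meets
$\Gamma$ in its $s_i$ largest elements, with
\begin{equation}\label{pairs}
0\leq s_i\leq u-1 \qquad\text{and}\qquad s_i+s_{i^*}\leq u,
\end{equation}
where $i^*\equiv r-i \pmod m$. The first condition holds because $i<m$. The second
one holds because $x\mapsto F-x$ maps the $i$-th class onto the $i^*$-th class,
reverses the order, and sends elements of $\Gamma$ to gaps.

Suppose that $q=2$. The only sums to be checked are then $(m+i)+(m+j)$ with
$i+j\leq r$. So the values $s_i\in\{0,1\}$ for $r<i<m$ are arbitrary, while the
word $s_1\cdots s_{r-1}$ in the letters $0,1,2$ is subject exactly to the following
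condition:
\begin{center}
if \,$s_i=s_j=2$, \,then \,$i+j\neq r$, \,and \,$s_{i+j}\neq0$\, in case \,$i+j<r$.
\end{center}
Let $\sigma_r(z)$ be the sum of $z^{s_1+\dots+s_{r-1}}$ over these words. The left
sets with $F=2m+r$ and multiplicity $m>r$ therefore have $z$-weight
\begin{equation}\label{depththree}
z^2\,\sigma_r(z)\,(1+z)^{m-r-1}.
\end{equation}

In the next two lemmas, the weight of a word is $\rho$ raised to the sum of its
letters. We use the values $\rho^2=1.4902\ldots$, $\rho^3=1.8191\ldots$ and
$\rho^4=2.2207\ldots$

\begin{lema}\label{words}
Put $\mu=3.26$. The words of length $u\geq1$ in the letters $0,1,2$ in which no $2$
is immediately followed by a $0$ have total weight at most $\frac65\mu^u$. Those
which moreover do not begin with $2$ have total weight at most $\mu^u$.
\end{lema}

\begin{proof}
Let $f_u$ be the total weight, and let $h_u$ be the weight of the words not
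beginning with $0$, with $f_0=h_0=1$. Then
$$f_{u+1}=\rho^2h_u+(1+\rho)f_u, \qquad h_{u+1}=\rho^2h_u+\rho f_u.$$
The bounds $f_u\leq\frac65\mu^u$ and $h_u\leq\frac56\mu^u$ hold for $u=1$, as
$f_1<3.712$ and $h_1<2.712$. They pass from $u$ to $u+1$ because
$$\tfrac56\rho^2+\tfrac65(1+\rho)<3.91<\tfrac65\mu
\qquad\text{and}\qquad
\tfrac56\rho^2+\tfrac65\rho<2.71<\tfrac56\mu.$$
The words not beginning with $2$ have weight $(1+\rho)f_{u-1}\leq\mu^u$.
\end{proof}

\begin{lema}\label{deep}
Put $\beta=1.485$, so that $\beta<\rho^2$. Then $\sigma_r(\rho)=O(r\beta^{3r})$.
Moreover, the left sets of the semigroups with Frobenius number $F$ and
multiplicity less than $F/3$ have $\rho$-weight $O(F^2\beta^F)$.
\end{lema}

\begin{proof}
Note that $\mu<\beta^3$. For a word counted by $\sigma_r$, let $a$ be the first
index with $s_a=2$, or $a=r$ if there is none. Split $[1,r-1]$ into maximal
progressions of difference $a$. Along each of them we read a word as in Lemma
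\ref{words}, and at most one of these words begins with $2$. Summing over $a$ gives
$\sigma_r(\rho)\leq\frac65\,r\mu^{r-1}$.

For the second statement, fix $m$. By \eqref{pairs}, two distinct classes $i,i^*$
of length $u$ contribute a factor of at most
$$Q_u:=\sum_{s=0}^{u-1}(s+1)\rho^s+(u-1)\rho^u.$$
One has $Q_4=21.85\ldots<22<\beta^8$. For $u\geq4$, the difference
$Q_{u+1}-Q_u=(2+u\rho)\rho^u$ is less than the sum of the last three terms of
$Q_u$. Hence $Q_{u+1}\leq 2Q_u$, and $Q_u\leq\beta^{2u}$ for all $u\geq4$.

Assume first that $q\geq4$, so that every class has length at least $4$. Apart
from the $0$-th and $r$-th classes, at most two classes are not matched with a
different one. Each of these exceptional classes, of length $u$, contributes at
most $u\rho^u=O(\beta^u)$. As the lengths add up to $F-1$, the weight is
$O(\beta^F)$.

Assume now that $q=3$. Fix also the least $a\in[1,m]$ with $m+a\in\Gamma$, and put
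$b=\min(a,r)-1$. The classes with $0<i<r$ have length $4$, and $s_i\leq2$ for the
$b$ of them with $i<a$. A pair $\{i,i^*\}$ containing $t=0,1,2$ of these $b$
indices contributes at most
$$Q_4<22,\qquad Q_4-\rho^3-\rho^4<17.9,\qquad(1+\rho+\rho^2)^2<13.8,$$
respectively, which is less than $22\cdot0.82^{\,t}$ in each case. So these classes
contribute $O(\beta^{4r}\,0.82^{\,b})$ altogether.

The classes with $r<i<m$ have length $3$. If $i$ and $i+a$ lie in this range and
$s_i=2$, then $(m+i)+(m+a)\in\Gamma$, so $s_{i+a}\neq0$. Split $(r,m)$ into maximal
progressions of difference $a$. Each one starts at an index in $(r,r+a]$, and its
word can begin with $2$ only if that index is at least $a$. There are at most
$\min(a,r+1)\leq b+2$ such indices. By Lemma \ref{words}, these classes contribute
$O(\beta^{3(m-r)}\,1.2^{\,b})$. Since $0.82\cdot1.2<1$ and $4r+3(m-r)=F$, the
weight is again $O(\beta^F)$.

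It remains to sum over $m$ and $a$.
\end{proof}

\begin{lema}\label{closed}
The closed sets in $[1,N]$ have $\rho$-weight $O(\rho^{2N})$.
\end{lema}

\begin{proof}
Consider first the left sets of the semigroups with Frobenius number $F\geq1$.
Those with $F<2m$ are all the subsets of $(F/2,F)$, and their weight is at most
$(1+\rho)^{F/2}=\rho^{2F}$. By \eqref{depththree}, those with $2m<F<3m$ have weight
at most $\rho^{2F}\sum_r\sigma_r(\rho)\rho^{-6r-2}$. Lemma \ref{deep} shows that this
series converges and takes care of the remaining sets, so the total weight is
$O(\rho^{2F})$.

A closed set in $[1,N]$ is either $[1,N]$ itself or the union of such a left set
with $(F,N]$, for some $F\leq N$. The result follows on summing
$O(\rho^{2F}\rho^{N-F})$ over $F$.
\end{proof}

\begin{teo}\label{infinite}
The number of semigroups of genus $g$ on infinite chains is
$$n_g(\infty)=C\rho^g+O(1.219^g),$$
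where
$$C=\frac{\rho^3}{(\rho-1)(3\rho+4)}
\Big(1+\rho^{-2}+\sum_{r\geq1}\sigma_r(\rho)\,\rho^{-6r}\Big).$$
\end{teo}

\begin{proof}
Let $B(x)$ be the sum of $x^{F(\Gamma)+g(\Gamma)}=x^{2F(\Gamma)-|A(\Gamma)|}$ over all
$\Gamma\neq\N_0$. The interval $(F/2,F)$ has $j$ elements for $F=2j+1$ and for
$F=2j+2$, so the semigroups with $F<2m$ contribute
$$\sum_{j\geq0}\big(x^{4j+2}+x^{4j+4}\big)(1+1/x)^j=\frac{x^2+x^4}{1-x^3-x^4}.$$
In the same way, we multiply \eqref{depththree} by $x^{4m+2r}$, with $z=1/x$, and
sum over $m>r$. This gives
$$B(x)=\frac{x^2+x^4+\sum_{r\geq1}x^{6r+2}\,\sigma_r(1/x)}{1-x^3-x^4}+D(x),$$
where $D(x)$ accounts for the semigroups with $F>3m$.

The numerator and $D(x)$ are power series with non-negative coefficients. They
converge at $x=1/1.219$ by Lemma \ref{deep}, because $1.219<\rho$ and
$1.219^2>\beta$. The roots of $z^4-z-1$ other than $\rho$ have modulus less than
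$1.1$. So the only singularity of $B(x)/(1-x)$ in the disc $|x|\leq1/1.219$ is a
simple pole at $1/\rho$. Computing its residue, we find that the coefficient of
$x^g$ is $C\rho^g+O(1.219^g)$. By Lemma \ref{half}, this coefficient is one less
than the number of semigroups of genus $g$ whose left set lies in $2\Z$.

By Lemma \ref{excess}, any other semigroup on an infinite chain has a left set of
the form $dM$, with $3\leq d\leq F<2g$ and $M$ closed in $[1,\lfloor F/d\rfloor]$.
For fixed $F$ and $d$, Lemma \ref{closed} and \eqref{markov} bound their number by
$O(\rho^{\,g-F+2F/d})=O(\rho^{2g/3})$. The sum over $F$ and $d$ is absorbed by the
error term.
\end{proof}

\begin{ex}
One has $\sigma_1=1$, $\sigma_2=1+z$ and $\sigma_3=1+2z+2z^2+2z^3$. These three
terms already give $C>2.6$.
\end{ex}

\section{Sets with a large excess}\label{containers}

The sets in Lemma \ref{lower} have a large excess because they lie in a short
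interval, and those in Section \ref{chains} because they lie in a proper subgroup.
We now show that, for counting purposes, nothing does better than these two
constructions. Two known results are needed. The first one is Dixmier's density
theorem and the second one is Green's arithmetic removal lemma.

\begin{teo}[\cite{Dixmier}]\label{dixmier}
Let $P$ be a set of $n$ positive integers with greatest common divisor $1$ and
largest element $a$. For every $h\geq1$, the interval $((h-1)a,\,ha]$ contains at
least $\min\{a,\ h(n-1)+1\}$ elements of $\gen P$.
\end{teo}

\begin{teo}[\cite{Green}]\label{removal}
For every $h\geq2$ and $\eta>0$ there is $\delta>0$ with the following property.
Let $X_1,\dots,X_h,Y$ be subsets of an abelian group of order $p$ such that
$x_1+\dots+x_h=y$ has at most $\delta p^h$ solutions with $x_i\in X_i$ and $y\in Y$.
Then one can delete at most $\eta p$ elements from each set so that no solution
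remains.
\end{teo}

The next lemma is a version for several summands of the granularization of Green
and Ruzsa \cite{GreenRuzsa}. A related strategy was used by Green and Morris
\cite{GreenMorris} to count sets with many missing sums of two elements. In this
section, $hA$ denotes the set of sums of $h$ elements of $A$.

\begin{lema}\label{grains}
Let $\eta,\delta\in(0,1)$ and $H\geq2$. For every large enough prime $p$ there is a
family $\mathcal G$ of at most $e^{\eta p}$ subsets of $\Z/p\Z$ with the following
property. For each $A\subseteq\Z/p\Z$, some $G\in\mathcal G$ satisfies
$|A\setminus G|\leq\eta p$ and, for $2\leq h\leq H$, at most $\delta p^h$ tuples in
$G^h$ have their sum outside $hA$.
\end{lema}

\begin{proof}
Fix an integer $L\geq1/\eta$ and a number $\gamma>0$ with
$2\gamma H(4/\eta)^H\leq\delta$. For $v\neq0$, cut the sequence
$0,v,2v,\dots,(p-1)v$ into consecutive \emph{blocks} of length $L$, discarding fewer
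than $L$ terms. Let $\mathcal G$ consist of all unions of blocks attached to a
common $v$. Then $|\mathcal G|\leq p\,2^{p/L}\leq e^{\eta p}$ for large $p$.

Let $f$ be the indicator function of $A$. Fourier coefficients, convolutions and
norms of functions on $\Z/p\Z$ are taken with respect to the uniform probability
measure, so that $\sum_\xi|\hat f(\xi)|^2\leq1$. At most $\gamma^{-2}$ frequencies
$\xi$ satisfy $|\hat f(\xi)|\geq\gamma$. If $p$ is large, the pigeonhole principle
provides $v\neq0$ such that $v\xi/p$ is within $\gamma/(2\pi L)$ of an integer for
all of them. Put
$$f_1(x)=\frac1{2L-1}\sum_{|j|<L}f(x+jv).$$
Then $|\hat f_1|\leq|\hat f|$ and $|\hat f_1-\hat f|\leq2\gamma$ at every frequency.
For $h\geq2$, it follows that $|\hat f_1^{\,h}-\hat f^{\,h}|\leq2\gamma h|\hat f|$, and
Parseval's identity yields
$$\|f_1^{*h}-f^{*h}\|_1\,\leq\,\|f_1^{*h}-f^{*h}\|_2\,\leq\,2\gamma h.$$

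Let $G$ be the union of the blocks attached to $v$ which contain at least
$\eta L/2$ elements of $A$. Then $|A\setminus G|\leq\eta p/2+L\leq\eta p$, and
$f_1\geq\eta/4$ on $G$. As $f^{*h}$ vanishes outside $hA$, the number of tuples in
the statement is at most $(4/\eta)^h\,2\gamma h\,p^h\leq\delta p^h$.
\end{proof}

\begin{prop}\label{container}
Let $\eps>0$. For every large enough $F$ there is a family $\mathcal P$ of at most
$e^{\eps F}$ subsets of $[1,F]$ with the following property. For each
$A\subseteq[1,F]$, some $P\in\mathcal P$ satisfies $|A\setminus P|\leq\eps F$ and one
of the conditions
\begin{itemize}
\item[{\rm (1)}] $P\subseteq d\Z$ for some $d\geq2$;
\item[{\rm (2)}] $P\neq\emptyset$ \,and\,
$\displaystyle\lambda_F(A)\leq\eps F+\sum_{h\geq2}\big(F-h|P|\big)_+$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\eta\in(0,1/4)$ be small in terms of $\eps$. Put $K=\lceil1/\eta\rceil$ and
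$H=\lceil3K/\eta\rceil$, take a prime $p$ with $HF<p\leq2HF$, and identify
$\Z/p\Z$ with $[0,p-1]$. Let $\delta$ be suitable in Theorem \ref{removal} for the
parameter $\eta/(2H^3)$ and all $2\leq h\leq H$. Apply Lemma \ref{grains} with the
parameters $\eta/(2H)$, $\delta$ and $H$, so that $|\mathcal G|\leq e^{\eta F}$.

Let $\mathcal P$ consist of the empty set and of the sets obtained from
$G\cap(\eta F,F]$, for some $G\in\mathcal G$, by deleting at most $\eta F$ elements.
If $\eta$ is small enough, then $|\mathcal P|\leq e^{\eps F}$.

Given $A$, let $G$ be as in Lemma \ref{grains}, and put
$$Y=(F,3KF]\setminus\gen A.$$
A sum of at most $H$ elements of $A$ is less than $p$, so $Y$ is disjoint from $hA$
in $\Z/p\Z$ for $2\leq h\leq H$. For each such $h$, apply Theorem \ref{removal} to
$G,\dots,G,Y$. In total, at most $\eta F$ elements are deleted from the copies of
$G$, and at most $\eta F$ from those of $Y$. Let $P$ be the set of elements of
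$G\cap(\eta F,F]$ which were never deleted. Then $|A\setminus P|\leq3\eta F$. Any
element of $\gen P$ in $(F,3KF]$ is a sum of $h$ elements of $P$ with
$2\leq h\leq H$, and hence
\begin{equation}\label{few}
|Y\cap\gen P|\leq\eta F.
\end{equation}

If $|P|\leq\eta F+1$, we replace $P$ by the empty set, which satisfies (1) and misses
at most $5\eta F$ elements of $A$. So we may assume that $n=|P|>\eta F+1$ and that
$P$ has greatest common divisor $1$. With $a=\max P\leq F$, Theorem \ref{dixmier}
shows that $\gen P$ has at most $(F-h(n-1))_+$ gaps in $((h-1)a,ha]$. This bound
vanishes for $h\geq K$. Thus $\gen P$ contains all integers above $KF$, and
\eqref{few} gives
$$|Y|\,\leq\,\eta F+\sum_{h=2}^{K}\big(F-h(n-1)\big)_+
\,\leq\,\eta F+K^2+\sum_{h\geq2}(F-hn)_+.$$

To obtain (2), it only remains to check that $\lambda_F(A)=|Y|$. By \eqref{few}, the
monoid $\gen A$ misses at most $\eta F$ integers in $(KF,3KF]$. An integer
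$y\in(3KF,4KF]$ has $KF$ decompositions $y=x+(y-x)$ with $x\in(KF,2KF]$. Both
summands lie in $(KF,3KF]$, and at most $2\eta F$ of the decompositions involve a
missing integer. So $\gen A$ contains $(3KF,4KF]$. Since $A$ has an element not
exceeding $F$, it then contains all larger integers as well.
\end{proof}

\section{Counting semigroups by lifespan}\label{profile}

For $j\geq1$, let $z_j>1$ be defined by
$$z_j^{\,(j+3)/2}=1+z_j.$$
This sequence is decreasing, with
$$z_1=\varphi,\qquad z_2=\psi,\qquad z_3=1.3247\ldots,\qquad z_4=1.262\ldots,\qquad z_5=\rho.$$
The function $\psi^{\,1-\tau/2}$ meets $\varphi^{\,1-\tau}$ and the constant $\rho$,
respectively, at
$$\tau_1=\frac{\log\varphi-\log\psi}{\log\varphi-\frac12\log\psi}=0.417\ldots
\qquad\text{and}\qquad
\tau_2=2-\frac{2\log\rho}{\log\psi}=0.874\ldots$$

\begin{lema}\label{rates}
For $j\geq3$ and $\tau\geq0$, one has
$z_j^{\,1-\tau/j}\leq\max\{\psi^{\,1-\tau/2},\rho\}$. For $\tau>\tau_2$, one has
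$\sup_{j\geq1}z_j^{\,1-\tau/j}<\rho$.
\end{lema}

\begin{proof}
The values $\log z_3<0.28121$, $\log z_4<0.2335$, $\log\rho>0.1994$ and
$\tau_2>0.874$ give
$$(1-\tau_2/3)\log z_3<0.1993<\log\rho,\qquad(1-\tau_2/4)\log z_4<0.183<\log\rho.$$
So, for $j=3,4$, the decreasing affine function $(1-\tau/j)\log z_j$ lies below
$(1-\tau/2)\log\psi$ at both ends of the range $0\leq\tau\leq\tau_2$, and below
$\log\rho$ from $\tau_2$ on. For $j\geq5$, the first statement follows from
$z_j\leq\rho$.

As for the second statement, the cases $j=3,4$ have just been seen, the cases
$j=1,2,5$ are immediate, and $z_j\leq z_6<\rho$ for $j\geq6$.
\end{proof}

In the two remaining proofs, $\eps>0$ is small and fixed. We write $U\lesssim V$ if
$U\leq e^{\kappa g}\,V$ for all $g$ large enough in terms of $\eps$, where $\kappa$
depends only on $\eps$ and tends to zero with it. This notation absorbs any
polynomial factor in $g$, the choice of a set in $\mathcal P$, and the choice of at
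most $\eps F$ integers in $[1,F]$ together with their $z$-weight, for $1\leq z\leq2$.

\begin{teo}\label{main}
As $g\to\infty$, uniformly in $k\geq0$,
$$n_g(k)\,=\,\max\big\{\varphi^{\,g-k},\ \psi^{\,g-k/2},\ \rho^{\,g}\big\}\;e^{o(g)}.$$
\end{teo}

\begin{proof}
The lower bound follows from Lemma \ref{lower} and Theorem \ref{infinite}, since
the maximum is $\rho^g$ for $k\geq g$.

For the upper bound, if $k\leq2\eps g$, then Zhai's estimate $n_g=O(\varphi^g)$
gives $n_g(k)\lesssim\varphi^{\,g-k}$. So let $k>2\eps g$, fix the Frobenius number
$F\in[g,2g)$, and apply Proposition \ref{container} to the left sets $A$ of the
semigroups to be counted. By Lemma \ref{excess}, they satisfy $\lambda_F(A)\geq k$.

Suppose that (1) holds, where we may take $d\leq F$. Write $A\cap d\Z=dM$. The set
$M$ is closed in $[1,\lfloor F/d\rfloor]$, and $A$ has at most $\eps F$ further
elements. By Lemma \ref{closed} and \eqref{markov}, the number of such sets $A$ is
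\begin{equation}\label{caseone}
\lesssim\ \rho^{\,g-F+2F/d}\ \leq\ \rho^{\,g}.
\end{equation}

Suppose now that (2) holds. As $k>\eps F$, the sum in (2) has some number $j\geq1$ of
positive terms, namely those with $2\leq h\leq j+1$. Therefore,
$$k-\eps F\,\leq\,jF-\frac{j(j+3)}2\,|P|.$$
It follows that the subsets of $P$ have $z_j$-weight
$$(1+z_j)^{|P|}\,=\,z_j^{\,(j+3)|P|/2}\,\leq\,z_j^{\,F-k/j+\eps F}.$$
By \eqref{markov}, the number of sets $A$ in this case is
\begin{equation}\label{casetwo}
\lesssim\ \sup_{j\geq1}\,z_j^{\,g-k/j}.
\end{equation}

We conclude by applying Lemma \ref{rates} with $\tau=k/g$ and letting $\eps$ tend to
zero.
\end{proof}

In the range where the third term is the largest, the semigroups of finite lifespan
turn out to be negligible.

\begin{teo}\label{threshold}
For every $\tau>\tau_2$ there is $\theta<\rho$ such that only $O(\theta^g)$ semigroups
of genus $g$ have a finite lifespan of at least $\tau g$. Consequently,
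$n_g(k)\sim C\rho^g$ uniformly for $k\geq\tau g$, and
$$\lim_{g\to\infty}\ \frac{n_g(\infty)}{n_g(\lceil\tau g\rceil)}\,=\,
\begin{cases}0&\text{if }\ 0\leq\tau<\tau_2,\\ 1&\text{if }\ \tau>\tau_2.\end{cases}$$
\end{teo}

\begin{proof}
The consequences follow from the first assertion together with Theorems
\ref{infinite} and \ref{main}. To prove that assertion, we take $k=\lceil\tau g\rceil$
and $\eps\leq1/100$ in the previous proof. The bound \eqref{casetwo} is exponentially
smaller than $\rho^g$ by Lemma \ref{rates}. For $d\geq3$, the bound \eqref{caseone} is
at most $\rho^{2g/3}$. So only case (1) with $d=2$ needs attention.

Put $N=\lfloor F/2\rfloor$ and $A\cap2\Z=2M$. Since the lifespan is finite, $A$
contains an odd element $a$. If $y>F$ is not in $\gen A$, then $y/2$ or $(y-a)/2$,
whichever is an integer, is not in $\gen M$. Counting the even and the odd values of
$y$ separately, we get
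$$\tau g\,\leq\,\lambda_F(A)\,\leq\,\lambda_N(M)+\big(N-|M|+\lambda_N(M)\big).$$
Now $|M|\geq F-g-\eps F$ and $g\leq F<2g$, so $N-|M|\leq g/2+2\eps g$. As
$\tau>0.874$, this forces
$$\lambda_N(M)\,\geq\,g/6\,\geq\,N/6.$$

We apply Proposition \ref{container} once more, this time to $M\subseteq[1,N]$. By
Lemma \ref{closed}, the closed sets $M$ in case (1) have $\rho$-weight
$\lesssim\rho^N$. In case (2), one has
$$\sum_{h\geq2}\big(N-h|P|\big)_+\,\geq\,N/6-\eps N\,\geq\,N/7.$$
This implies $|P|\leq3N/7$, because otherwise only the term $h=2$ could be positive,
and it would be less than $N/7$. So the sets $M$ in this case have $\rho$-weight
$\lesssim(1+\rho)^{3N/7}=\rho^{12N/7}$.

Altogether, the sets $A$ under consideration have $\rho$-weight $\lesssim\rho^{6F/7}$.
By \eqref{markov}, their number is $\lesssim\rho^{\,g-F/7}\leq\rho^{6g/7}$. It now
suffices to take $\eps$ small enough.
\end{proof}

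The following table collects the three ranges. Its last column shows the left sets
which attain the growth rate in each of them.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|l|}\hline
$\tau=k/g$ & $\lim n_g(k)^{1/g}$ & left sets\\\hline
$0\leq\tau\leq\tau_1$ & $\varphi^{\,1-\tau}$ & subsets of $[F-w,F)$, with $F-2w\approx k$\\\hline
$\tau_1\leq\tau\leq\tau_2$ & $\psi^{\,1-\tau/2}$ & subsets of $[F-w,F)$, with $2F-5w\approx k$\\\hline
$\tau_2\leq\tau\leq\infty$ & $\rho$ & sets of even integers\\\hline
\end{tabular}
\end{center}

\end{document}
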